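# Many-Body Delocalization by Tuned Resonant Pairs: Quadratic Finite Size Scaling for Power-Law Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical disorder of $N$ spins with random-sign interactions $1/R^{\alpha}$ in $d$ dimensions is believed to scale as $N^{2-\alpha/d}\ln N$ for $\alpha<2d$, and more slowly than any power of $N$ for $\alpha>2d$. We find that it is much larger: $W_c\gtrsim N^2/\ln^pN$, with a constant $p$, for every $\alpha\ge d$. If the Ising interaction has a different exponent $\beta$, with $d\le\beta\le\alpha$, the power $2$ becomes $1+\beta/\alpha$. We prove that a polylogarithmic number of spin flips turns a typical configuration into one of nearly the same energy that contains a prescribed chain of resonant pairs. The standard random matrix criteria then show that the typical configuration hybridizes with the bath seeded by this chain, and that the infinite-time spin autocorrelation vanishes. No seed made of resonant pairs can give a larger power of $N$ when $\alpha=\beta$.

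## I. Introduction

A strongly disordered quantum system can keep the memory of its initial state forever [1], even when its particles interact [2]. Whether this remains true for interactions decaying as a power of distance matters for dipolar spins, trapped ions and two-level systems in glasses. These systems are finite, so the natural quantity is the disorder $W_c(N)$ above which $N$ spins are localized.

Burin [3,4] argued that interacting resonant pairs destroy localization for $\alpha<2d$, and obtained $W_c\propto N^{2-\alpha/d}$. Yao et al. [5] treated different flip-flop and Ising exponents, and Gutman et al. [6] included spectral diffusion. Tikhonov and Mirlin [7] refined the scaling to $N^{2-\alpha/d}\ln N$. For $\alpha>2d$, rare regions of weak disorder start thermal avalanches [8]. Gopalakrishnan and Huse [9] estimated the resulting threshold as $\exp(c\sqrt{\ln N})$, and retained the resonant pair estimate for $\alpha<2d$. Recent numerics on up to 16 spins also find a change of behavior near $\alpha=2d$ [10].

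These estimates look for an ergodic seed in a typical spin configuration. However, the detuning of a pair depends on the surrounding spins. A pair that is far from resonance in almost every configuration can be exactly resonant in a few. We show that such rare configurations delocalize the typical ones, with the result

$$W_c\gtrsim \frac{N^{\gamma}}{\ln^pN},\qquad \gamma=1+\frac{\beta}{\alpha},\qquad d\le\beta\le\alpha. \tag{1}$$

For the model of Ref. [4], $\alpha=\beta$ and $\gamma=2$. Table I compares Eq. (1) with earlier results.

The idea that typical states can tunnel into rare ergodic configurations is due to De Roeck, Huveneers, Müller and Schiulaz [11], who applied it to hot bubbles and mobility edges. Here the temperature is already infinite, and the bubble is made by tuning Ising fields. The creation of resonances by Ising shifts is familiar from spectral diffusion [6,12]. The absorption of many-spin transitions by a narrow bath was discussed in Refs. [9,13].

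In Sec. II we state the delocalization criteria, prove that the tuned configurations exist, and estimate the matrix elements. In Sec. III we derive Eq. (1). The existence statement is rigorous. The passage to Eq. (1) uses the physical criteria of Sec. II A, so Eq. (1) is a derivation of the same kind as those of Refs. [7–9] and not a mathematical theorem.

## II. Analytical approach

### A. Model and delocalization criteria

Spins $1/2$ occupy the $N=L^d$ sites of a cube with unit lattice spacing. The Hamiltonian is

$$H=\sum_i\phi_iS_i^z+\sum_{i<j}\left[U_{ij}S_i^zS_j^z+V_{ij}(S_i^+S_j^-+S_i^-S_j^+)\right], \tag{2}$$

where $U_{ij}=u_{ij}R_{ij}^{-\beta}$ and $V_{ij}=v_{ij}R_{ij}^{-\alpha}$. The signs $u_{ij},v_{ij}=\pm1$ are unbiased, the fields $\phi_i$ are uniform in $(-W/2,W/2)$, and all are independent. Localization is measured by the infinite-temperature ergodicity parameter

$$Q=\frac1N\sum_iQ_i,\qquad Q_i=2^{-N}\sum_\nu\overline{\langle\nu|2S_i^z|\nu\rangle^2}, \tag{3}$$

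where $\nu$ labels eigenstates and the bar is the disorder average.

Put $\lambda=\ln N$ and fix a small $\varepsilon>0$. We will show that $Q\to0$ throughout the range

$$N^{1+\varepsilon}\le W\le N^\gamma/\lambda^{p},\qquad p=8d(2\beta+7)+2\beta+2. \tag{4}$$

The earlier estimates place this whole range in the localized phase. The value of $p$ is not optimized. Below, $c$ and $C$ are positive constants independent of $N$, and "with high probability" means with probability tending to one.

We use three standard rules.

**(A)** A clean nonintegrable Ising chain in transverse and longitudinal fields obeys the eigenstate thermalization hypothesis near its band center. It continues to do so under sufficiently weak perturbations. The chain we need is specified in Sec. II B.

**(B)** A state, or an ergodic set of states, joins an ergodic set when its golden rule width greatly exceeds the level spacing of that set [8,9,11]. The union is ergodic. In particular, its eigenstate expectation values of $S_i^z$ depend only on energy, and vary little over intervals smaller than the widths of the constituent states.

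**(C)** Off-resonant processes are treated by perturbation theory when the expansion parameter is small. A matrix element is estimated by the root mean square, over the random signs, of its lowest nonvanishing order.

Denote configurations by $s$, with $s_i=2S_i^z=\pm1$. Let $E(s)$ be the diagonal energy, and let $\epsilon_i=\phi_i+\frac12\sum_jU_{ij}s_j$ be the local field. If $s^F$ is obtained by flipping the set $F$, then

$$E(s^F)-E(s)=-\sum_{i\in F}s_i\epsilon_i+\sum_{\{i,j\}\subset F}U_{ij}s_is_j. \tag{5}$$

We call $F$ *neutral* if flipping it conserves the total spin. Since $\beta\ge d$, we have $\sum_j|U_{ij}|\le C\lambda$.

### B. Tuned resonant pairs

Take $\alpha=\beta$ for a moment. A pair of size $L$ is resonant in a typical configuration with probability $L^{-\alpha}/W$. There are about $N^2$ pairs, which gives the threshold of Ref. [4]. By choosing the surrounding spins, however, one can shift the detuning by an amount of order one. The number of pairs that *can be made* resonant is therefore $N^2/W$, whatever the value of $\alpha$. We need only about $\ln N$ of them.

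Consider $m$ antiparallel pairs $(i_l,j_l)$, called the *seed*, and set $\tau_l^z=s_{i_l}=-s_{j_l}$. With the other spins fixed, their Hamiltonian is, up to a constant,

$$H_{\rm seed}=\sum_l\left(V_l\tau_l^x+h_l\tau_l^z\right)+\sum_{l<l'}K_{ll'}\tau_l^z\tau_{l'}^z. \tag{6}$$

Here $V_l=|V_{i_lj_l}|$, since the sign can be rotated away, and

$$h_l=\frac{\phi_{i_l}-\phi_{j_l}}2+\frac14\sum_{x\notin{\rm seed}}(U_{i_lx}-U_{j_lx})s_x, \tag{7}$$

$$K_{ll'}=\tfrac14\left(U_{i_li_{l'}}+U_{j_lj_{l'}}-U_{i_lj_{l'}}-U_{j_li_{l'}}\right). \tag{8}$$

Ideally the pairs lie along a lattice axis $\mathbf e$, with period $\rho$ and size $r=\theta\rho$. Put $J=\rho^{-\beta}$. For pairs $t$ periods apart, a suitable choice of the four signs in Eq. (8) gives

$$K_1=\tfrac J4\left[2+(1-\theta)^{-\beta}+(1+\theta)^{-\beta}\right],$$
$$K_t=\tfrac J4\left[(t-\theta)^{-\beta}-(t+\theta)^{-\beta}\right]\quad(t\ge2). \tag{9}$$

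Fix $r\in(0,\rho)$ by $r^{-\alpha}=V=0.9K_1$, and let the target field be $h=0.8K_1$. Then $r\sim\rho^{\beta/\alpha}$, as for the extended pairs of Ref. [5].

For $\beta<\alpha$ we have $\theta\to0$. The chain becomes the nearest-neighbor model whose eigenstate thermalization was tested, at essentially these parameters, in Ref. [14]. For $\beta=\alpha$, $\theta$ is a constant and there are weaker further-neighbor couplings.

We call a seed *regular* if

- $V_l=V[1+O(\delta)]$ and $h_l=h+o(J)$;
- $K_{l,l+t}=K_t+O(\delta)Jt^{-\beta}$ for $t\le t_0$.

The couplings with $t>t_0$ keep their random signs and produce a root mean square field $O(Jt_0^{1/2-\beta})$. We fix $\delta$ small and $t_0$ large enough for rule (A) to apply.

We also need the following scales, rounded to integers where appropriate:

$$m=C_0\lambda,\quad q=\lambda^{2\beta+3},\quad \ell=q\lambda^2,\quad n=q\lambda^4,\quad \rho=L/n^4. \tag{10}$$

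The constant $C_0$ is fixed in Sec. III. Finally, put $k_0=\lceil12+4\beta/d\rceil$.

**Proposition.** *Let $W$ satisfy Eq. (4). Fix a set $X$ of about $\ell$ sites with diameter at most $C\ell$, and draw $s$ uniformly at random. With high probability over $s$ and the disorder, there exist the following mutually disjoint objects outside $X$:*

- *a seed of $m$ pairs that are antiparallel in $s$;*
- *a neutral set $D$ of at most $q$ spins;*
- *neutral clusters $F_1,\dots,F_n$ of $2k_0$ spins each.*

*For every $s'$ that agrees with $s$ outside $X$, and every union $F$ of clusters, they satisfy:*

1. *In the configuration $s'^{\,D\cup F}$ the seed is regular, and the expectation value of $H_{\rm seed}$ is $o(mJ)$.*
2. *$|E(s'^{\,D\cup F})-E(s')|\le CJ/n$.*

Thus flipping $D$ switches the seed on at almost no energy cost. The clusters will supply the large density of states, and $X$ is the set of spins whose memory we will test.

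### C. Proof of the Proposition

Given $s$ and the signs $u$, the $\epsilon_i$ are independent and uniform on intervals shifted from $(-W/2,W/2)$ by at most $C\lambda$. Removing all these shifts changes any probability by at most $CN\lambda/W\to0$. We may therefore treat all $s_i$, $u_{ij}$ and $\epsilon_i$ as independent, with $\epsilon_i$ uniform in $(-W/2,W/2)$. Energy differences are computed from Eq. (5).

Place $n+3$ cubes of side $L/(4n)$ evenly along $\mathbf e$, and discard the one nearest to $X$. The others are at distances at least $cL/n$ from $X$ and from each other. One will contain the seed, and we put the origin at its center. One will compensate the energy of tuning. Each of the remaining $n$ will contain a cluster.

**Step 1: choosing the pairs.** We treat $l=1,\dots,m$ in turn. A candidate $(i,j)$ has $i$ within $\delta\rho$ of $l\rho\,\mathbf e$, and $j$ within $\delta r$ of $i+r\mathbf e$. For small $\delta$, different $l$ use disjoint regions. The number of candidates is at least $c(\rho r)^d\ge cN^\gamma n^{-8d}$.

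Accept a candidate if

- $s_i=-s_j$;
- its signs toward the preceding $t_0$ pairs are those leading to Eq. (9);
- $|\epsilon_i-\epsilon_j|\le w$, where $w=\lambda^{-2\beta}$.

The acceptance probability is at least $cw/W$. By Eq. (4), the number $Y$ of accepted candidates has mean

$$\mathbb EY\ge cN^\gamma n^{-8d}w/W\ge c\lambda^2. \tag{11}$$

Candidates without a common site are independent. A candidate shares a site with a fraction at most $C\rho^{-d}$ of the others, and two such candidates are both accepted with probability at most $(2w/W)^2$. Chebyshev's inequality gives

$$P(Y=0)\le \frac1{\mathbb EY}+C\rho^{-d}=O(\lambda^{-2}).$$

Since $m=O(\lambda)$, all pairs are found with high probability.

Take the first accepted candidate for each $l$. The $V_l$ and $K_{ll'}$ are then as required. The orientations $s_{i_l}$ remain independent and unbiased, so once the fields are tuned, the diagonal energy of the seed is $o(mJ)$ with high probability.

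Equation (7) gives $h_l=(\epsilon_{i_l}-\epsilon_{j_l})/2+O(r^{-\beta}+mJ)$. Hence at this stage $|h_l-h|\le w$.

**Step 2: coarse tuning.** Flipping a spin $x$ changes $h_l$ by

$$z_l(x)=-\tfrac12s_x\left(U_{i_lx}-U_{j_lx}\right). \tag{12}$$

We tune each pair separately, ignoring for now the flips made for the other pairs. Let $y=|h_l-h|\le w$ be the current error. Consider the sites $x=i_l-R\mathbf e$ with $y^{-1/\beta}\le R\le2y^{-1/\beta}$. There are at least $\lambda^2-1$ of them, and each is farther from $j_l$ than from $i_l$.

With probability $1/4$, independently for each site, both terms in Eq. (12) move $h_l$ toward $h$. For such a site $2^{-\beta-1}y\le|z_l(x)|\le y$. Flipping it multiplies the error by at most $1-2^{-\beta-1}$.

Repeat until $y\le(\delta\rho/2)^{-\beta}$. This takes at most $C\lambda$ flips. An unused suitable site always exists. Indeed, by Hoeffding's inequality and a union bound, each of the four sign patterns occupies at least one eighth of every segment in question, except with probability $e^{-c\lambda^2}$.

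These flips lie within $\delta\rho$ of $i_l$, so each changes the field on any other pair by at most $CJ$. There are at most $C\lambda^2$ flips altogether. The error vector $\mathbf y=(h_l-h)_{l=1}^m$ therefore has Euclidean norm $|\mathbf y|\le C\lambda^{5/2}J$.

**Step 3: fine tuning.** Examine, one at a time, the sites at distances between $\lambda^2\rho$ and $2\lambda^2\rho$ from the origin. Their couplings to all seed spins have magnitudes between $cg$ and $Cg$, where $g=J\lambda^{-2\beta}$. The vector $\mathbf z$ of Eq. (12) thus obeys $|\mathbf z|^2\le Cmg^2$.

For a new site, $\mathbf y\cdot\mathbf z$ is a sum of independent symmetric signs with fixed coefficients. Its variance is at least $cg^2|\mathbf y|^2$, and its fourth moment is at most three times the squared variance. By the Paley–Zygmund inequality, $\mathbf y\cdot\mathbf z\le-c_1g|\mathbf y|$ with probability at least $1/24$. We flip the spin whenever this happens. Then

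$$|\mathbf y+\mathbf z|^2\le|\mathbf y|^2-2c_1g|\mathbf y|+Cmg^2. \tag{13}$$

Each flip lowers $|\mathbf y|$ by at least $c_1g/2$, until $|\mathbf y|\le Cmg\le CJ/\lambda$. At most $C\lambda^{2\beta+5/2}$ flips are needed, far fewer than the number of available sites. The seed is now regular. Let $D_1$ be the set flipped in Steps 2 and 3.

**Step 4: matching an energy.** Let $|E_0|\le W/4$ and $\eta=J/n^2$. We claim that an unexamined half of a cube contains a neutral set of $2k_0$ spins whose flip changes the current energy by $E_0$, to within $\eta$. The failure probability is at most $e^{-c\sqrt N}$. This is a random subset sum statement (cf. Ref. [15]).

Form $k_0$ lists of $M=\lceil N^{1/4}\rceil$ antiparallel pairs each, all disjoint, and select one pair from each list. By Eq. (5), the energy change is a sum of $k_0$ independent variables $\epsilon_j-\epsilon_i$, plus a shift $O(\lambda)$ that does not depend on them. Each variable has a triangular density bounded by $1/W$. Their sum has density at least $c/W$ on $(-W/2,W/2)$.

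One selection therefore succeeds with probability at least $c\eta/W$. Of two different selections, each contains a pair absent from the other, so both succeed with probability at most $(2\eta/W)^2$. Moreover $M^{k_0}\eta/W\ge1$, because $W\le N^2$ and $\eta\ge N^{-\beta/d}$. The number $Y'$ of successful selections thus obeys

$$P(Y'>0)\ge\frac{(\mathbb EY')^2}{\mathbb EY'+M^{2k_0}(2\eta/W)^2}\ge c. \tag{14}$$

Except with exponentially small probability, the half cube has enough antiparallel pairs for $\sqrt N$ independent trials. This proves the claim.

**Step 5: completing $D$ and choosing the clusters.** In one half of the compensating cube, flip at most $|D_1|$ spins to restore the total spin. The energy now differs from $E(s)$ by at most $C|D_1|W$.

A finite fraction of the antiparallel pairs in this half raise the energy by between $W/8$ and $W/4$, and a finite fraction lower it by such an amount. Flipping at most $C|D_1|$ of them brings the mismatch below $W/4$. Step 4, applied to the other half, reduces it to $\eta$.

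Let $D$ consist of all spins flipped so far. Then $|D|\le C\lambda^{2\beta+5/2}\le q$. To obtain the clusters, apply Step 4 to the configuration $s$, with $E_0=0$, in each of the other $n$ cubes.

**Step 6: mutual shifts.** The seed, $D$, the clusters and $X$ contain at most $Cn$ spins. Consider the couplings between those lying in different cubes, or in a cube and in $X$. Their magnitudes add up to at most

$$Cn^2(n/L)^\beta=CJn^{2-3\beta}\le CJ/n.$$

The cluster mismatches add up to at most $n\eta=J/n$. Equations (7) and (5) now give statements 1 and 2. ∎

### D. Many-spin matrix elements

We need the amplitude $A$ for flipping a neutral set of $2k$ spins at nearly constant energy. For independent flip-flops the different time orderings cancel on the energy shell (cf. Ref. [12]), so we must find the part that survives.

Divide the set into $k$ antiparallel pairs, with amplitudes $V_a$ and mutual couplings $K_{ab}$ of the form (8). Orient their pseudospins so that all are initially equal. Let $\omega_a$ be the flip energies without these mutual couplings.

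In the lowest order, pair $a$ flips once, at time $t_a$. The energy of the bond $(a,b)$ is changed by $-2K_{ab}$ between $t_a$ and $t_b$. Hence

$$-2\pi i\,\delta\Big(\sum_a\omega_a\Big)A=(-i)^k\prod_aV_a\int d^kt\,\exp\Big(i\sum_a\omega_at_a+2i\sum_{a<b}K_{ab}|t_a-t_b|\Big). \tag{15}$$

Expand in $K$. Disconnected graphs give additional delta functions and vanish for generic $\omega_a$. The first connected graphs are spanning trees $\mathcal T$. On a tree, the time differences along the bonds are independent integration variables. Using $\int|t|e^{i\Omega t}dt=-2/\Omega^2$, we obtain

$$A=\prod_aV_a\sum_{\mathcal T}\prod_{(ab)\in\mathcal T}\left(-\frac{4K_{ab}}{\Omega_{ab}^2}\right). \tag{16}$$

Here $\Omega_{ab}$ is the sum of the $\omega$'s on one side of the bond $(a,b)$. For $k=2$ and $\omega_1=-\omega_2=\omega$, this agrees with the direct second-order result $4KV_1V_2/(4K^2-\omega^2)$.

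Different trees carry different products of random signs. So do different pairings, and diagrams of the same order with additional flip-flop vertices. The choice of the set does not constrain these signs: the $v_{ij}$ were never used, and bonds inside a flipped set affect neither Eq. (7) nor the energy difference.

The contributions therefore add in mean square, and a single tree gives a lower estimate. With $|\Omega_{ab}|\le2kW$, rule (C) yields

$$|A|\gtrsim(dL)^{-2k\alpha}(2kW)^{-2k}\ge N^{-C_1k}, \tag{17}$$

where $C_1$ depends only on $\alpha$ and $d$.

### E. The remaining flip-flop terms

We must check that the processes we have not selected leave the seed intact.

*Real transitions.* The flip-flop amplitudes sum to $\Lambda=\sum_{i<j}|V_{ij}|\le CN\lambda$. An energy denominator has density at most $1/W$. The mean of its inverse modulus, cut off at a power of $N$, is therefore $O(\lambda/W)$. Even without cancellations, the expansion parameter in Fock space is

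$$\kappa\sim\Lambda\lambda/W\le N^{-\varepsilon/2}. \tag{18}$$

A final state falls within the seed bandwidth, which is at most $C\lambda J$, with probability $O(\lambda J/W)$. The amplitudes of all unselected resonant processes thus add up to $O(\kappa J)\ll J$. This includes the processes that detune the seed. They are too weak to alter its internal dynamics or its density of states appreciably.

*Virtual transitions.* These shift the field on a selected spin by $\sum_jV_{ij}^2/(\epsilon_i-\epsilon_j)$, with its seed partner omitted. The shift is of order $1/W$, up to logarithms.

They also correct the Ising couplings. A diagram of fixed order joining $i$ to $x$ contains a bond of length at least $cR_{ix}$. Because $\alpha\ge\beta$, this bond contributes at most $CR_{ix}^{-\beta}$. The other vertices supply at least one power of the expansion parameter. The relative correction to $U_{ix}$ is therefore small.

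Take $W$ at the top of the range (4). If $\beta<\gamma d$, which includes $\alpha=\beta<2d$, the shifts are much smaller than $\eta$ and can be dropped.

In the other cases we apply the construction to the corrected diagonal energy. Steps 2, 3 and 5 choose each flip from the current error, so they need only the signs and approximate magnitudes of the couplings. Steps 1 and 4 need only the densities of the flip energies. Off resonance the corrections have a small gradient with respect to the fields, so these densities change by a factor $1+o(1)$.

## III. Finite size scaling

### A. Formation of the bath and decay of a typical state

Fix a sample and a configuration $s$ for which the Proposition holds. By rule (A), the seed in the background $s^D$ is ergodic, with level spacing

$$\Delta_0\lesssim mJ\,2^{-m}. \tag{19}$$

Consider a neutral set $G$ of $2k$ spins outside the seed, with flip energy $|\omega|\lesssim J$. Describe its two states by $\mu^z=\pm1$. The effective Hamiltonian is

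$$H_{\rm seed}+\mu^z\left(\frac\omega2+B\right)+A\mu^x,\qquad B=\sum_lb_l\tau_l^z, \tag{20}$$

where $b_l=\frac14\sum_{x\in G}(U_{i_lx}-U_{j_lx})s_x$ has been separated from $h_l$. The random signs give $\sum_lb_l^2\gtrsim L^{-2\beta}$.

By rule (A), $B$ has a smooth spectrum of width $J$. An eigenstate of $H_{\rm seed}+B$ is therefore spread over those of $H_{\rm seed}-B$ with a Lorentzian width $\zeta$, where $L^{-2\beta}/J\lesssim\zeta\lesssim J$. The golden rule and Eq. (17) give

$$\Gamma_k\sim\frac{A^2\zeta}{\omega^2+\zeta^2}\gtrsim\frac{A^2L^{-2\beta}}{J^3}\ge N^{-C_2k}. \tag{21}$$

The constant $C_2$ does not depend on $C_0$. We now apply rule (B) three times.

*The clusters.* Their size $2k_0$ is also independent of $C_0$. Choose $C_0\ln2>C_2k_0+1$. Then $\Gamma_{k_0}\gg\Delta_0$, and likewise $\zeta\gg\Delta_0$. By the Proposition this holds for every cluster, in every state of the other clusters. All $2^n$ cluster states therefore join one ergodic set, with level spacing

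$$\Delta_1\lesssim mJ\,2^{-m-n}. \tag{22}$$

Each cluster meets the criterion with the level spacing of the original seed. No gradual growth of the bath is needed at this stage.

*The test spins.* Take two states of $X$ with equal magnetization and energies differing by at most $J$. The seed and clusters work for both. By Eq. (21), the transition rate between them is at least $e^{-C\ell\lambda}$. Since $n=\ell\lambda^2$, this greatly exceeds $\Delta_1$. The two baths belong to the same ergodic set.

*The untuned state.* Let $s'$ agree with $s$ outside $X$. It is coupled to $s'^{\,D}$ with an amplitude of at least $N^{-C_1q}$. The state $s'^{\,D}$ belongs to the bath. Its local density of states has width of order $J\sqrt m$, and is centered within $CJ/n$ of $E(s')$. The width of $s'$ is therefore at least

$$\Gamma=N^{-2C_1q}.$$

Comparing with Eq. (22),

$$\ln\frac{\Gamma}{\Delta_1}\ge n\ln2-Cq\lambda=q\lambda\,(\lambda^3\ln2-C)\to\infty. \tag{23}$$

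Thus the untuned state joins the bath. The cost of tunneling depends only on the $q$ spins needed to switch the seed on. The gain comes from the $n\gg q\ln N$ clusters that this one seed makes mobile.

### B. Ergodicity parameter

It remains to show that this hybridization erases the spin memory. Draw $s$ uniformly, and then draw an eigenstate $\nu$ with probability $|\langle\nu|s\rangle|^2$. Equation (3) becomes

$$Q_i=\mathbb E\left[s_i\,\langle\nu|2S_i^z|\nu\rangle\right]. \tag{24}$$

Fix the sample and the spins outside $X$. Whether the conclusion of the Proposition holds depends only on these data, and it fails with probability $o(1)$. Let $Z$ record three quantities:

- the magnetization of $X$;
- the interval of a grid with step $J$ that contains $E(s)$;
- the interval of a grid with step $\Gamma/N$ that contains $E_\nu$.

By Sec. III A, the first two determine the ergodic set containing $s$. Typical constituent states have widths at least $\Gamma$. By rule (B), the third then determines $\langle\nu|2S_i^z|\nu\rangle$ up to a vanishing error. Writing $\bar s_i=\mathbb E[s_i\,|\,Z]$, we obtain from Eq. (24)

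$$Q_i\le\mathbb E|\bar s_i|+o(1). \tag{25}$$

All energies are $O(NW)$, so $Z$ takes at most $e^{Cq\lambda}$ values. Its mutual information $I$ with the spins of $X$ is at most $Cq\lambda$.

These spins are independent and unbiased. A spin with mean $\bar s$ has entropy at most $\ln2-\bar s^2/2$. Subadditivity of entropy therefore gives

$$\frac12\sum_{i\in X}\mathbb E\,\bar s_i^{\,2}\le I\le Cq\lambda. \tag{26}$$

Since $|X|\sim q\lambda^2$, the Cauchy–Schwarz inequality yields

$$\frac1{|X|}\sum_{i\in X}Q_i\le\frac C{\sqrt\lambda}+o(1). \tag{27}$$

All estimates are uniform in the position of $X$. Partitioning the sample into such sets, we find $Q\to0$ in the range (4). This is Eq. (1).

### C. Results

Inverting Eq. (1), the number of spins at which delocalization sets in obeys

$$N_*\lesssim W^{1/\gamma}\ln^{p/\gamma}W. \tag{28}$$

For $1/R^3$ interactions in three dimensions this gives $N_*\lesssim\sqrt W$ in place of $N_*\sim W$, up to logarithms.

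**Table I.** Critical disorder at infinite time. The last two columns omit powers of logarithms.

| Exponents | Earlier estimate of $W_c$ | Lower bound on $W_c$ | Upper bound on $N_*$ |
|---|---|---|---|
| $d\le\alpha=\beta<2d$ | $N^{2-\alpha/d}\ln N$ [4,7] | $N^2$ | $W^{1/2}$ |
| $\alpha=\beta>2d$ | $\exp(c\sqrt{\ln N})$ [9] | $N^2$ | $W^{1/2}$ |
| $d\le\beta<\alpha$ | $N^{\gamma-\beta/d}$ for $\beta<\gamma d$, from the pair count of [5] | $N^{1+\beta/\alpha}$ | $W^{\alpha/(\alpha+\beta)}$ |

The marginal case $\alpha=\beta=2d$, left open in Ref. [4], obeys the same bound $N^2$.

The power $\gamma$ cannot be improved with seeds of this kind. A pair can be resonant in *some* configuration only if $|\phi_i-\phi_j|\le C\lambda$. At most $CN^\gamma$ pairs have a flip-flop amplitude as large as the weakest Ising coupling in the sample. The expected number of pairs with both properties is at most

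$$CN^\gamma\ln N/W. \tag{29}$$

For $\alpha=\beta$ this count includes every pair. Hence, for $W\gg N^2\ln N$, with high probability none of the $2^N$ configurations contains even one resonant pair. We have not excluded seeds built from transitions of four or more spins, so we claim Eq. (1) only as a lower bound.

## IV. Conclusion

With power-law Ising interactions, the infinite-time localization threshold is not set by the pairs that happen to be resonant in a typical state. Pairs that can be tuned into resonance are enough to delocalize the system. We proved that a typical configuration lies within polylogarithmically many flips of a tuned chain at nearly the same energy. Under the standard ergodicity criteria, this gives $W_c\gtrsim N^2/\ln^pN$ for all $\alpha=\beta\ge d$, and $W_c\gtrsim N^{1+\beta/\alpha}/\ln^pN$ for $d\le\beta<\alpha$. The value $\alpha=2d$ plays no special role in these bounds.

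The result is asymptotic. The construction needs far more spins than exact diagonalization can treat, so it does not conflict with the data of Refs. [4,7,10]. The relaxation is also slow: the rates obtained here are as small as $\exp(-\ln^CN)$, although they remain much larger than the many-body level spacing of the sample. We therefore expect the scaling of Ref. [4] to keep describing the onset of fast relaxation, with the eigenstates remaining delocalized in a wide range of disorder above it.
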